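\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dimfs}{\mathrm{dim}_{\mathrm{FS}}}
\newcommand{\Dimfs}{\mathrm{Dim}_{\mathrm{FS}}}
\newcommand{\dimfsk}{\mathrm{dim}_{\mathrm{FS}}^{(k)}}
\newcommand{\Dimfsk}{\mathrm{Dim}_{\mathrm{FS}}^{(k)}}

\title{\bf Finite-State Dimension and Rational Arithmetic:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Doty, Lutz, and Nandakumar that
adding or multiplying by a nonzero rational changes neither the
finite-state dimension nor the finite-state strong dimension of a real
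number, in any base. Starting from the block-entropy definitions, the proof
consists of one linear identity between blocks of digits and one
application of the inequality of arithmetic and geometric means.
\end{abstract}

\section{Introduction}

Finite-state dimension measures how much information per symbol an infinite
sequence $S$ appears to carry when the observer is a finite automaton. Its
lower version, $\dimfs(S)$, is due to Dai, Lathrop, Lutz, and Mayordomo
\cite{DLLM}. Its upper version, the finite-state strong dimension
$\Dimfs(S)$, is due to Athreya, Hitchcock, Lutz, and Mayordomo \cite{AHLM}.
Bourke, Hitchcock, and Vinodchandran \cite{BHV} expressed both in terms of
the entropies of block frequencies.

Borel normality is the extreme case $\dimfs(S)=1$ \cite{SS,BHV}, so a
theorem about normal numbers may have a counterpart at every dimension.
Wall \cite{Wall} showed that if $\alpha$ is normal in base $k$ and $q$ is a
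nonzero rational, then $q+\alpha$ and $q\alpha$ are normal in base $k$.
Doty, Lutz, and Nandakumar \cite{DLN} proved the counterpart: these two
operations preserve both dimensions of every real number. Their argument
uses a pseudometric defined by sparse stochastic matrices, the Schur
concavity of entropy, and an analysis of the carries and shifts in long
multiplication.

The simplest earlier proof that we know, and the work closest to ours, is
that of Kozachinskiy and Shen \cite{KS}. Other approaches obtain further
results with more machinery. Lutz, Nandakumar, and Pulari \cite{LNP} use
exponential sums and weak limits of measures, and Bergelson and Downarowicz
\cite{BD} use ergodic theory to treat the lower and upper entropies of a
real number.

The elementary proofs \cite{DLN,KS} have four ingredients.
\begin{enumerate}
\item The theorem is reduced to multiplication by an integer $M$.
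\item Corresponding blocks of $\alpha$ and $M\alpha$ are shown to determine
  one another up to a bounded number of choices.
\item The entropies of their blocks of any one length are shown to differ
  by at most a constant.
\item This constant is made negligible by taking long blocks. Since the
  dimensions are infima over \emph{all} block lengths, one must know that
  these infima are approached by long blocks. That fact is implicit in
  \cite{DLN}. Its usual proof uses the subadditivity, concavity, and
  uniform continuity of entropy (see, e.g., \cite{Shen}).
\end{enumerate}

Our proof has two steps. In place of 1 and 2, we observe that whenever
$a\alpha-b\beta$ is an integer, with $a,b\in\Z$, the $j$th blocks $u_j,v_j$
of length $L$ in $\alpha,\beta$ satisfy
\[
  a u_j-b v_j=k^L e_j-e_{j+1},
\]
where the $e_j$ are integers bounded in terms of $a$ and $b$ alone. This
identity covers sums, products, quotients, and signs at once, and it can be
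solved for either block. In place of 3 and 4, we compare long blocks of one
sequence directly with short blocks of the other, in the single chain of
inequalities \eqref{eq-chain}. No conditional entropy, subadditivity,
continuity, or existence of a limit over block lengths is needed.

Several ideas are borrowed. The bounded ambiguity of corresponding blocks
is the central idea of \cite{DLN} and \cite{KS}. The integers $e_j$ are
carries, and they are essentially the states of the standard automaton for
a linear equation \cite{BRW}. Multiplying the frequencies of short blocks
to weigh long ones is a familiar device from coding and gambling
\cite{ZL,BHV,Akhil}, and our use of the inequality of means adapts the
textbook proof of Gibbs' inequality \cite{CT}. The contribution here is to
combine these so that the intermediate results of the earlier proofs become
unnecessary. The proof of the main theorem invokes no cited result.

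\section{Preliminaries}

Fix an integer $k\ge 2$, and let $\Sigma=\{0,\ldots,k-1\}$ and
$\N=\{0,1,2,\ldots\}$. Logarithms are binary. The \emph{entropy} of a
probability measure $\pi$ on a finite set is
$H(\pi)=-\sum_w\pi(w)\log\pi(w)$, where $0\log 0=0$.

Given a sequence $S\in\Sigma^\infty$ and a positive integer $l$, cut $S$
into consecutive \emph{$l$-blocks},
\[
  S=S^{(l)}_0S^{(l)}_1S^{(l)}_2\cdots,\qquad S^{(l)}_j\in\Sigma^l.
\]
The frequencies among the first $n\ge1$ of these blocks form a probability
measure on $\Sigma^l$,
\[
  \pi^{(l)}_{S,n}(w)
  =\frac1n\,\bigl|\{\,0\le j<n : S^{(l)}_j=w\,\}\bigr|.
\]
For $\pi=\pi^{(l)}_{S,n}$, each string $w$ occurs $n\pi(w)$ times among
these $n$ blocks, so the definition of entropy says that
\begin{equation}\label{eq-product}
  \prod_{j<n}\pi\bigl(S^{(l)}_j\bigr)=2^{-nH(\pi)}.
\end{equation}
The lower and upper \emph{$l$-block entropy rates} of $S$ are
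\[
  H^-_l(S)=\liminf_{n\to\infty}
     \frac{H\bigl(\pi^{(l)}_{S,n}\bigr)}{l\log k},
  \qquad
  H^+_l(S)=\limsup_{n\to\infty}
     \frac{H\bigl(\pi^{(l)}_{S,n}\bigr)}{l\log k}.
\]
We use the same definitions of the two dimensions as \cite{DLN}.

\begin{defn}
The \emph{finite-state dimension} and the \emph{finite-state strong
dimension} of $S\in\Sigma^\infty$ are, respectively,
\[
  \dimfs(S)=\inf_{l\ge1}H^-_l(S)
  \qquad\text{and}\qquad
  \Dimfs(S)=\inf_{l\ge1}H^+_l(S).
\]
\end{defn}

\section{Bounded Ambiguity and Finite-State Dimension}

This section gives a general criterion for one sequence to have dimensions
no greater than those of another.

\begin{defn}
Let $S,T\in\Sigma^\infty$, and let $C$ be a positive integer. We say that
$T$ is \emph{$C$-determined} by $S$ if, for every $L\ge1$ and every
$u\in\Sigma^L$,
\[
  \bigl|\{\,T^{(L)}_j : j\in\N,\ S^{(L)}_j=u\,\}\bigr|\le C.
\]
\end{defn}

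\begin{theorem}\label{thm-compare}
If $T$ is $C$-determined by $S$ for some $C$, then
\[
  \dimfs(T)\le\dimfs(S)
  \qquad\text{and}\qquad
  \Dimfs(T)\le\Dimfs(S).
\]
\end{theorem}

\begin{proof}
Let $l,t,n$ be positive integers with $n\ge t$, and write
\[
  m=\lfloor n/t\rfloor,\qquad
  \pi=\pi^{(l)}_{S,n},\qquad
  \mu=\pi^{(tl)}_{T,m},\qquad
  u_j=S^{(tl)}_j,\qquad
  v_j=T^{(tl)}_j.
\]
Define a probability measure $P$ on $\Sigma^{tl}$ by
$P(w_1\cdots w_t)=\pi(w_1)\cdots\pi(w_t)$ for $w_1,\ldots,w_t\in\Sigma^l$.
The strings $u_0,\ldots,u_{m-1}$ are made up of the first $tm$ of the
$l$-blocks of $S$. Since $tm\le n$ and $\pi\le1$, equation
\eqref{eq-product} gives
\[
  \prod_{j<m}P(u_j)\ge 2^{-nH(\pi)}
  \qquad\text{and}\qquad
  \prod_{j<m}\mu(v_j)=2^{-mH(\mu)}.
\]
Hence, with $R=\{(u_j,v_j): j<m\}$,
\begin{equation}\label{eq-chain}
  2^{H(\mu)-\frac nm H(\pi)}
  \le\Biggl(\,\prod_{j<m}\frac{P(u_j)}{\mu(v_j)}\Biggr)^{1/m}
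  \le\frac1m\sum_{j<m}\frac{P(u_j)}{\mu(v_j)}
  \le\sum_{(u,v)\in R}P(u)
  \le C.
\end{equation}
The second inequality is that of the arithmetic and geometric means. The
third holds because a pair $(u,v)\in R$ arises from at most $m\mu(v)$
indices $j<m$. The fourth holds because each $u$ is the first coordinate of
at most $C$ pairs in $R$. Taking logarithms,
\[
  H\bigl(\pi^{(tl)}_{T,m}\bigr)
  \le\frac nm\,H\bigl(\pi^{(l)}_{S,n}\bigr)+\log C.
\]

Now let $n\to\infty$. Then $n/m\to t$, and $m$ runs through all the
positive integers in order, taking each value $t$ times. Dividing by
$tl\log k$ and taking lower or upper limits therefore gives, for either
choice of sign,
\[
  \inf_{L\ge1}H^\pm_L(T)\le H^\pm_{tl}(T)
  \le H^\pm_l(S)+\frac{\log C}{tl\log k}.
\]
The theorem follows on letting $t\to\infty$ and then taking the infimum
over $l$.
\end{proof}

\section{Finite-State Dimension and Rational Arithmetic}

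Call $S=s_1s_2\cdots\in\Sigma^\infty$ an \emph{expansion} of a real number
$\alpha$ if the number $0.s_1s_2\cdots=\sum_{i\ge1}s_ik^{-i}$ is congruent
to $\alpha$ modulo $1$. In this case set
\[
  \dimfsk(\alpha)=\dimfs(S)
  \qquad\text{and}\qquad
  \Dimfsk(\alpha)=\Dimfs(S).
\]
The choice of expansion does not matter, by Theorem~\ref{thm-compare} and
the case $a=b=1$, $\alpha=\beta$ of the next lemma.

\begin{lem}[main lemma]\label{lem-main}
Let $S$ and $T$ be expansions of real numbers $\alpha$ and $\beta$, and
suppose that $a\alpha-b\beta\in\Z$ for some nonzero integers $a$ and $b$.
Then each of $S$ and $T$ is $C$-determined by the other, where
$C=(|a|+|b|+1)^2$.
\end{lem}

\begin{proof}
Fix $L\ge1$. For $j\in\N$, let $u_j$ and $v_j$ be the integers whose
$L$-digit base-$k$ numerals are $S^{(L)}_j$ and $T^{(L)}_j$, and let
\[
  x_j=0.S^{(L)}_jS^{(L)}_{j+1}\cdots,\qquad
  y_j=0.T^{(L)}_jT^{(L)}_{j+1}\cdots,\qquad
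  e_j=ax_j-by_j.
\]
Modulo $1$ we have $x_j\equiv k^{jL}\alpha$ and $y_j\equiv k^{jL}\beta$, so
$e_j\equiv k^{jL}(a\alpha-b\beta)\equiv0$. Thus the $e_j$ are integers.
Since $x_j,y_j\in[0,1]$, they all lie in one interval of length $|a|+|b|$,
so the pair $(e_j,e_{j+1})$ takes at most $C$ values. Finally,
$u_j=k^Lx_j-x_{j+1}$ and $v_j=k^Ly_j-y_{j+1}$, whence
\[
  a u_j-b v_j=k^Le_j-e_{j+1}.
\]
As $a$ and $b$ are nonzero, either of $u_j,v_j$ together with the pair
$(e_j,e_{j+1})$ determines the other.
\end{proof}

\begin{theorem}[main theorem; Doty, Lutz, and Nandakumar \cite{DLN}]
\label{thm-main}
Let $k\ge2$ be an integer, $q$ a nonzero rational number, and $\alpha$ a
real number. Then
\[
  \dimfsk(q+\alpha)=\dimfsk(q\alpha)=\dimfsk(\alpha)
\]
and
\[
  \Dimfsk(q+\alpha)=\Dimfsk(q\alpha)=\Dimfsk(\alpha).
\]
\end{theorem}

\begin{proof}
Write $q=a/b$ with $a$ and $b$ nonzero integers. Since
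\[
  a\alpha-b(q\alpha)=0
  \qquad\text{and}\qquad
  b\alpha-b(q+\alpha)=-a
\]
are integers, Lemma~\ref{lem-main} applies to the pair $\alpha,q\alpha$ and
to the pair $\alpha,q+\alpha$. For each pair, apply
Theorem~\ref{thm-compare} in both directions.
\end{proof}

A real number $\alpha$ is normal in base $k$ if and only if
$\dimfsk(\alpha)=1$ \cite{SS,BHV}. As in \cite{DLN}, the classical result
is therefore a special case.

\begin{cor}[Wall \cite{Wall}]
If $\alpha$ is normal in base $k$ and $q$ is a nonzero rational number,
then $q+\alpha$ and $q\alpha$ are normal in base $k$.
\end{cor}

\end{document}
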